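\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{Model companionship for set theory and Woodin's axiom $(*)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Notation}{Notation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\AD}{\ensuremath{\mathsf{AD}}}
\newcommand{\MA}{\ensuremath{\mathsf{MA}_{\aleph_1}}}
\newcommand{\UB}{\ensuremath{\mathsf{UB}}}
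\newcommand{\NS}{\ensuremath{\mathbf{NS}}}
\newcommand{\Stat}{\ensuremath{\mathbf{Stat}}}
\newcommand{\Rf}{\ensuremath{\mathsf{R}}}
\newcommand{\maxUB}{\ensuremath{\mathbf{MAX}(\mathsf{UB})}}
\newcommand{\Pmax}{\ensuremath{\mathbb{P}_{\mathrm{max}}}}
\newcommand{\LR}{\ensuremath{L(\mathbb{R})}}
\newcommand{\Hone}{\ensuremath{H_{\omega_1}}}
\newcommand{\Htwo}{\ensuremath{H_{\omega_2}}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\begin{abstract}
Assuming class many Woodin cardinals, we show that set theory has a model companion in a signature with symbols for the $\Delta_0$-relations, for $\omega_1$, for the universally Baire sets, and for being a family of stationary subsets of $\omega_1$. This companion is the theory of $\Htwo$ exactly when Woodin's axiom $(*)$ holds for the universally Baire sets. The supercompact cardinal, the axiom $\maxUB$ and the precipitousness hypothesis in Viale's characterization of $(*)$ are thus all unnecessary. The result follows from an equivalence provable in $\ZFC$, which covers the original axiom $(*)$ as well.

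We also determine the universally Baire pointclasses for which a model companion exists, and we show that the predicate for families of stationary sets cannot be omitted: with just a unary predicate for the nonstationary ideal, as in the earlier statements, there is no model companion.
\end{abstract}

\maketitle

In \cite[Thm.~1]{V2} Viale characterizes a strong form of Woodin's axiom $(*)$ by the property that the theory of $\Htwo$ is the model companion of the theory of $V$. His statement assumes a supercompact cardinal, class many Woodin cardinals and a sealing principle $\maxUB$, and it has the precipitousness of the nonstationary ideal as a side condition. We prove such a characterization from the Woodin cardinals alone, after a correction to the signature which we show to be unavoidable. We begin with the statements.

\begin{Notation}
Reals are elements of $2^\omega$. $\UB$ is the family of universally Baire finitary relations on the reals, and $\NS$ is the nonstationary ideal on $\omega_1$.
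\begin{itemize}
\item $\tau_\NS$ is the signature of \cite{V2}. It has a predicate for each bounded $\in$-formula, symbols for the total functions defined by bounded $\in$-formulae, constants $\emptyset,\omega,\omega_1$, and a unary predicate for $\NS$.
\item $\tau_\Stat$ adds to $\tau_\NS$ one unary predicate, defined by
\[
\Stat(x)\iff\text{every element of $x$ is a stationary subset of }\omega_1 .
\]
\item For a family $\Gamma$ of finitary relations on the reals, $\sigma_\Gamma$ is the signature $\tau_\Stat\cup\Gamma$.
\end{itemize}
An \emph{existential} formula is a quantifier free formula preceded by existential quantifiers. The words \emph{universal} and $\Pi_2$ are also meant in the sense of model theory.
\end{Notation}

We call $\Gamma$ \emph{$\Hone$-closed} if it contains every relation on the reals definable without parameters in a structure $(\Hone,\in,\vec B)$, where $\vec B$ is a finite tuple from $\Gamma$. A subset of $\Hone$ is \emph{$\Gamma$-definable} if it is definable with parameters in such a structure.

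The terminology of $\Pmax$ is recalled in Section~\ref{sec:abs}. A condition is a triple $p=(M_p,I_p,a_p)$, where $(M_p,I_p)$ is a precondition. An iteration $j:(M,I)\to(M^*,I^*)$ of length $\omega_1$ is \emph{correct} if $I^*=\NS\cap M^*$. For $A\subseteq\omega_1$, $g_A$ is the set of conditions $p$ having a correct iteration $j_p:M_p\to M_p^*$ with $j_p(a_p)=A$.

\begin{Definition}\label{def:star}
Let $\Gamma$ be $\Hone$-closed. The axiom $(*)_\Gamma$ holds if there are $A\subseteq\omega_1$ and a filter $g\subseteq g_A$ on $\Pmax$ such that:
\begin{enumerate}[(a)]
\item for every finite tuple $\vec B$ from $\Gamma$, each real belongs to a $\vec B$-iterable precondition;
\item $g$ meets every $\Gamma$-definable dense subset of $\Pmax$;
\item every subset of $\omega_1$ belongs to $M^*_p$ for some $p\in g$.
\end{enumerate}
\end{Definition}

Clause (a) is the usual background for $\Pmax$. It is automatic if $\Gamma\subseteq\UB$ and there are class many Woodin cardinals. For $\Gamma$ the family of relations in $\LR$, Woodin's axiom $(*)$ is equivalent to $\AD^{\LR}+(*)_\Gamma$ (Remark~\ref{rmk:star}). If all sets of reals in $L(\UB)$ are universally Baire, clause (b) for $\Gamma=\UB$ says that $g$ is $L(\UB)$-generic, as in the axiom $(*)$-$\UB$ of \cite{V2}. That axiom also requires $\NS$ to be saturated. Following Woodin we leave this requirement out, and we make no claim about saturation.

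\begin{Theorem}\label{Thm:main}
Assume there are class many Woodin cardinals. Let $\Gamma\subseteq\UB$ be $\Hone$-closed, for example $\UB$ itself, the relations in $\LR$, or the projective relations. Then the $\sigma_\Gamma$-theory of $V$ has a model companion, and the following are equivalent:
\begin{enumerate}
\item $(*)_\Gamma$ holds;
\item the $\sigma_\Gamma$-theory of $\Htwo$ is model complete;
\item the $\sigma_\Gamma$-theory of $\Htwo$ is the model companion of the $\sigma_\Gamma$-theory of $V$.
\end{enumerate}
\end{Theorem}

The predicate $\Stat$ is essential.

\begin{Theorem}\label{Thm:neg}
Let $T$ be a consistent $\tau_\NS\cup\Gamma$-theory containing $\ZFC$, the definitions of the symbols of $\tau_\NS$, and the existence of class many Woodin cardinals. Suppose $T$ proves that each symbol in $\Gamma$ denotes a universally Baire set. Then $T$ has no model companion.

In particular, if there are class many Woodin cardinals, the $\tau_\NS\cup\UB$-theory of $\Htwo$ is not model complete.
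\end{Theorem}

Hence the model companions asserted in \cite[Thm.~1, Thm.~5]{V2} do not exist if the signature is read literally. The proof of \cite[Thm.~2.2]{V2} uses that correctness of an iteration is a $\Delta_1$-property. This is true in the Levy hierarchy, where bounded quantifiers may precede $\NS$. Robinson's test, however, needs an existential formula, and an existential $\tau_\NS$-formula applies $\NS$ to finitely many sets only. Adding $\Stat$ amounts to allowing those bounded quantifiers (Remark~\ref{rmk:bounded}). So Theorem~\ref{Thm:main} strengthens the characterization of \cite{V2} in the reading under which its argument applies.

Large cardinals enter Theorem~\ref{Thm:main} only through the following principle. We view a precondition $(M,I)$ as a $\sigma_\Gamma$-structure in which $I$ plays the role of the nonstationary ideal.

\begin{Definition}
$\Rf_\Gamma$ is the following statement. If $\chi(v)$ is an existential $\sigma_\Gamma$-formula whose predicates from $\Gamma$ are $\vec B$, and $r$ is a real with $\Htwo\models\chi(r)$, then some $\vec B$-iterable precondition contains $r$ and satisfies $\chi(r)$.
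\end{Definition}

\begin{Theorem}[$\ZFC$]\label{Thm:zfc}
Let $\Gamma$ be any $\Hone$-closed family.
\begin{enumerate}
\item If $\Rf_\Gamma$ holds, the $\sigma_\Gamma$-theory of $V$ has a model companion.
\item $(*)_\Gamma$ holds if and only if $\Rf_\Gamma$ holds and the $\sigma_\Gamma$-theory of $\Htwo$ is the model companion of the $\sigma_\Gamma$-theory of $V$.
\end{enumerate}
\end{Theorem}

In particular Woodin's axiom $(*)$, with no further assumption, makes the theory of $\Htwo$ model complete in the signature with predicates for the sets of reals in $\LR$. Theorems~\ref{Thm:main} and~\ref{Thm:zfc} address the question at the end of \cite{V2}, which asks whether one can dispense with $\maxUB$ and work with the usual axiom $(*)$. The principle $\Rf_\Gamma$ cannot be deleted from Theorem~\ref{Thm:zfc}(2) (Remark~\ref{rmk:L}). For productive families of universally Baire sets it follows from one Woodin cardinal, and also from the precipitousness of $\NS$ (Corollary~\ref{cor:R}).

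The closure hypothesis in Theorem~\ref{Thm:main} is optimal for pointclasses.

\begin{Theorem}\label{Thm:class}
Assume there are class many Woodin cardinals. Let $\Gamma\subseteq\UB$ contain the closed sets and be closed under continuous preimages. Then the $\sigma_\Gamma$-theory of $V$ has a model companion if and only if $\Gamma$ is $\Hone$-closed.
\end{Theorem}

There is also a version for theories, corresponding to \cite[Thm.~5]{V2}.

\begin{Notation}
The signature $\sigma_{\LR}$ adds to $\tau_\Stat$ a predicate $S_\varphi$ for each $\in$-formula $\varphi$. It denotes the set of tuples of reals which satisfy $\varphi$ in $\LR$. The theory $T_0$ consists of $\ZFC$, the existence of class many Woodin cardinals, and the definitions of the symbols of $\sigma_{\LR}$. For a theory $T$, $T_\forall$ is the set of its universal consequences, and $T_{\forall\vee\exists}$ is the set of its consequences which are Boolean combinations of universal sentences.
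\end{Notation}

\begin{Theorem}\label{Thm:formal}
There is a recursive set $\Delta$ of $\Pi_2$-sentences such that every consistent $\sigma_{\LR}$-theory $T\supseteq T_0$ has model companion $T^*=T_\forall+\Delta$. Moreover $T^*_{\forall\vee\exists}=T_{\forall\vee\exists}$, so that $T^*$ is an absolute model companion in the sense of \cite{V4}. For a $\Pi_2$-sentence $\psi$ the following are equivalent:
\begin{enumerate}[(A)]
\item $T^*\vdash\psi$;
\item $S_{\forall\vee\exists}+\psi$ is consistent for every complete $S\supseteq T$;
\item $T$ proves that $\LR\models[\Pmax\Vdash\psi^{\dot H_{\omega_2}}]$.
\end{enumerate}
If $T$ proves that there is a supercompact cardinal, they are also equivalent to:
\begin{enumerate}[(A),start=4]
\item $T$ proves that some partial order forces $\psi^{\dot H_{\omega_2}}$.
\end{enumerate}
\end{Theorem}

The later accounts \cite{V3,V4,V5} of Viale's results still use supercompact cardinals and a unary predicate for $\NS$. In \cite[Section~9]{V5} it is remarked that the large cardinal assumptions are stronger than needed, and that sealing can be avoided by passing to the sets of reals of the Chang model, given class many supercompact cardinals. A recent preprint of Poveda \cite{Pov} derives sealing from a supercompact cardinal and class many Woodin cardinals; we do not use it. The theorem of Asper\'o and Schindler \cite{AS21} that $\mathsf{MM}^{++}$ implies $(*)$ is crucial in \cite{V2}. Here it is needed only for item (D).

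Our density arguments are variants of Woodin's proof of $\Pi_2$-maximality \cite{Woo}, and are related to the characterization of $(*)$ in \cite{AS14}. The idea of eliminating a quantifier by means of a distinguished set of preconditions and their correct iterations is Viale's. His set is defined by quantifying over $\UB$, which is why $\maxUB$ is needed. Ours depends on the formula at hand and is projective in its predicates. Iterable models were used to bound the complexity of $\Sigma_1(\omega_1)$ sets of reals in \cite{LSS}. Theorem~\ref{Thm:neg} is akin to the result of \cite{HLSW} that under $(*)$ the ideal $\NS$ is not $\Delta_1$-definable.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:abs} collects the tools and derives $\Rf_\Gamma$ from large cardinals and from $(*)_\Gamma$.
\item Section~\ref{sec:comp} proves Theorems~\ref{Thm:main}, \ref{Thm:zfc} and~\ref{Thm:formal}.
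\item Section~\ref{sec:neg} proves Theorems~\ref{Thm:neg} and~\ref{Thm:class}, and states what we leave open.
\end{itemize}

\section{Generic absoluteness for the existential theory of $H_{\aleph_2}$}\label{sec:abs}

\subsection{Model companions}

We use the following facts from \cite[Section~3.5]{CK}. A theory is model complete if and only if, modulo the theory, the negation of every existential formula is equivalent to an existential formula (Robinson's test). A theory $T^*$ is the model companion of $T$ if it is model complete and $T^*_\forall=T_\forall$; the latter means that every model of either theory embeds in a model of the other. In this case the models of $T^*$ are the existentially closed models of $T_\forall$, and they satisfy the $\Pi_2$-consequences of $T$.

Consequently, the existence of a model companion is not affected by adding or removing symbols for relations, or for total functions, which provably have both an existential and a universal definition in the remaining symbols. We therefore drop the function symbols of $\tau_\NS$. For the same reason, symbols for provably $\Delta_1$ notions of the $\in$-language, as in \cite{V4}, would make no difference to our results.

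\begin{lemma}[Levy absoluteness]\label{lem:levy}
For any $\Gamma$, an existential $\sigma_\Gamma$-formula with parameters in $\Htwo$ holds in $V$ if and only if it holds in $\Htwo$. Hence the $\sigma_\Gamma$-theory of $\Htwo$ is the model companion of that of $V$ if and only if it is model complete.
\end{lemma}
\begin{proof}
Given witnesses in $V$, take $\theta$ large and $X\prec H_\theta$ of size $\aleph_1$ which contains the witnesses and the parameters, and includes $\omega_1$ and the transitive closures of the parameters. The transitive collapse of $X$ fixes the parameters, and all reals and subsets of $\omega_1$ in $X$. By elementarity it preserves every atomic $\sigma_\Gamma$-formula and its negation.
\end{proof}

\subsection{Generic iterations of countable structures}

We follow \cite{Lar}. $\ZFC^\circ$ is the fragment of $\ZFC$ used there. It holds in $H_\theta$ for all large regular $\theta$, and it suffices for collapsing well-founded relations on $\omega_1$.

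Let $M$ be a countable transitive model of $\ZFC^\circ$, and let $I\in M$ be a normal ideal on $\omega_1^M$ in the sense of $M$. An \emph{iteration} $\J$ of $(M,I)$ is a system of length at most $\omega_1$ obtained by taking generic ultrapowers by the images of $\pow{\omega_1}^M/I$ at successor steps and direct limits at limit steps. Its \emph{embedding} is the map $j:(M,I)\to(M^*,I^*)$ to the last model. The pair $(M,I)$ is a \emph{precondition} if $M\models\MA$ and all its iterates are well-founded. It is \emph{$\vec B$-iterable} if moreover, for each $B$ in $\vec B$, we have $B\cap M\in M$ and $j(B\cap M)=B\cap M^*$ for all iterations. It is enough to check iterations of countable length, so being a $\vec B$-iterable precondition is a $\Pi_1$-property over $(\Hone,\in,\vec B)$ in the Levy hierarchy.

As a $\sigma_\Gamma$-structure, $(M,I)$ has domain $M$. It interprets $\omega_1$ by $\omega_1^M$, $\NS$ by $I$, $\Stat(x)$ by $x\subseteq\pow{\omega_1}^M\setminus I$, and each $B\in\Gamma$ by $B\cap M$.

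Let $(N,J)$ and $(M,I)\in\Hone^N$ be preconditions. An iteration of $(M,I)$ is \emph{$J$-correct} if it belongs to $N$, has length $\omega_1^N$, and satisfies $I^*=J\cap M^*$.

A \emph{condition} is a triple $p=(M_p,I_p,a_p)$ such that $(M_p,I_p)$ is a precondition, $a_p\in\pow{\omega_1}^{M_p}$, and $M_p$ satisfies $\omega_1=\omega_1^{L[a_p,x]}$ for some real $x$. We have $q<p$ if $p\in\Hone^{M_q}$ and some $I_q$-correct iteration of $(M_p,I_p)$ sends $a_p$ to $a_q$. We write $j_{pq}$ for its embedding.

\begin{fact}[{Woodin, see \cite[Lemmas~2.7, 2.8]{Lar}}]\label{fac:it}
\leavevmode
\begin{enumerate}
\item Every precondition has a correct iteration. If $(N,J)$ and $(M,I)\in\Hone^N$ are preconditions, then $(M,I)$ has a $J$-correct iteration.
\item For a condition $p$ and a set $b$, at most one iteration of $(M_p,I_p)$ sends $a_p$ to $b$.
\end{enumerate}
\end{fact}

Thus $j_p$ and $j_{pq}$ are well defined. Suppose $p\in\Hone^N$ and $i$ is the embedding of a $J$-correct iteration of $(M_p,I_p)$. Then $(N,J,i(a_p))$ is a condition below $p$. Hence clause (a) of Definition~\ref{def:star} implies:
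\begin{equation}\label{eq:dense}
\text{for all $p$, $\vec B$ and $z\in\Hone$, there is a $\vec B$-iterable $q<p$ with $z\in\Hone^{M_q}$.}
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $k$ be the embedding of a correct iteration of a precondition $(N,J)$.
\begin{enumerate}
\item If $(N,J)$ is $\vec B$-iterable, then $k$ is an embedding of $\tau_\Stat\cup\{\vec B\}$-structures from $(N,J)$ into $\Htwo$. In particular it preserves existential formulae of this signature.
\item If $\J$ is a $J$-correct iteration of $(M,I)$ with embedding $i$, then $k(\J)$ is a correct iteration of $(M,I)$ which extends $\J$ and has embedding $k\circ i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The last model $N^*$ is transitive of size $\aleph_1$, and $k:N\to N^*$ is elementary. In (1), $k$ sends $\omega_1^N$, $J$ and $B\cap N$ to $\omega_1$, $\NS\cap N^*$ and $B\cap N^*$, and this gives the conclusion.

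For (2), note that $k$ fixes $\Hone^N$ pointwise, so it fixes $(M,I)$ and the proper initial segments of $\J$. By elementarity $k(\J)$ is an iteration of length $\omega_1$ whose last ideal is the trace of $k(J)=\NS\cap N^*$ on its last model. For $b\in M$ we have $k(i)(b)=k(i)(k(b))=k(i(b))$.
\end{proof}

So if $q<p$ and $q\in g_A$, then $p\in g_A$ and $j_p=j_q\circ j_{pq}$. The same computation shows that $j_{ps}=j_{qs}\circ j_{pq}$ whenever $s<q<p$.

We fix a standard coding of elements of $\Hone$ by reals. The relation ``$r$ codes $z$'' is existential. So is the formula $\Cor(M,I,\J)$ which says:
\begin{quote}
$\J$ is an iteration of $(M,I)$ of length $\omega_1$ with transitive models and last model $(M^*,I^*)$, each member of $I^*$ is disjoint from a club, and $\Stat(\pow{\omega_1}^{M^*}\setminus I^*)$.
\end{quote}
In $\Htwo$ this formula defines the correct iterations. If it holds in a precondition $(N,J)$, then $\J$ is $J$-correct, since $J$ includes the nonstationary ideal of $N$. This formula is the reason for introducing $\Stat$.

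\begin{remark}\label{rmk:bounded}
Let $\theta(x)$ be a bounded formula in $\in$, $\omega_1$ and $\NS$. Then $\theta(x)$ holds if and only if there are a transitive $N\ni x,\omega_1$ and $Z\subseteq N\cap\pow{\omega_1}$ such that each member of $Z$ is disjoint from a club, $\Stat((N\cap\pow{\omega_1})\setminus Z)$, and $(N,\in,\omega_1,Z)\models\theta(x)$. Thus $\theta$ and $\neg\theta$ are both existential for $\tau_\Stat$.
\end{remark}

\subsection{The principle $\Rf_\Gamma$}

Note that $\Rf_\Gamma$ implies clause (a) of Definition~\ref{def:star}: apply it to a tautology mentioning $\vec B$.

\begin{lemma}\label{lem:proj}
Assume $\Rf_\Gamma$, and let $\chi(v)$ be existential with predicates $\vec B$ from $\Gamma$. A real $r$ satisfies $\chi$ in $\Htwo$ if and only if some $\vec B$-iterable precondition contains $r$ and satisfies $\chi(r)$. Hence the set of such reals is defined over $(\Hone,\in,\vec B)$ by a $\Sigma_2$-formula computable from $\chi$.
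\end{lemma}
\begin{proof}
One direction is $\Rf_\Gamma$. For the other, iterate the precondition correctly and apply Lemma~\ref{lem:transfer}(1).
\end{proof}

As in \cite{AS21}, we need families whose projective theory is generically absolute. We call $\Gamma\subseteq\UB$ \emph{productive} if it is $\Hone$-closed and, for all $\vec B$ from $\Gamma$ and all generic extensions $W$ of $V$,
\[
(\Hone,\in,\vec B)\prec(\Hone^W,\in,\vec B^W).
\]
Here $B^W$ is the canonical extension of the universally Baire set $B$.

\begin{fact}[{Martin, Steel, Woodin; see \cite[Chapter~3]{Tow} and \cite[Thm.~4.7]{V1}}]\label{fac:ub}
Assume there are class many Woodin cardinals. Then $\UB$ is productive, its members are determined, and it contains all sets of reals in $\LR$. The theory of $\LR$ is invariant under set forcing.
\end{fact}

\begin{lemma}\label{lem:down}
Let $\Gamma$ be productive, let $\chi(v)$ be existential with predicates $\vec B$ from $\Gamma$, and let $r\in V$ be a real. Suppose that in some generic extension $W$ of $V$ the ideal $\NS$ is precipitous and both $\MA$ and $\chi(r)$ hold. Then in $V$ there is a $\vec B$-iterable precondition which contains $r$ and satisfies $\chi(r)$.
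\end{lemma}
\begin{proof}
Let $M=H_\theta^W$ for a large regular $\theta$, and let $I=\NS^W$. Then $(M,I)\models\chi(r)$. Let $W'$ be a generic extension of $W$ in which $M$ is countable. By productivity it suffices to show that $(M,I)$ is a $\vec B^{W'}$-iterable precondition in $W'$.

An iteration $j:M\to M^*$ in $W'$ extends to an iteration $\hat\jmath:W\to W^*$ with $M^*=\hat\jmath(M)$. The model $W^*$ is well-founded, because $I$ is precipitous in $W$ and $W$ contains all the ordinals \cite[Lemmas~1.5, 1.6]{Lar}.

For $B$ in $\vec B$, take trees $U_0,U_1\in V$ which project in $W'$ to $B^{W'}$ and to its complement. Let $x\in B^{W'}\cap M^*$. The map $\hat\jmath$ sends $U_0$ pointwise into $\hat\jmath(U_0)$, so $x$ is in the projection of $\hat\jmath(U_0)$. By absoluteness of well-foundedness this holds in $W^*$, that is, $x\in j(B^W)$. The same argument with $U_1$ handles the complement. Hence $j(B^W)=B^{W'}\cap M^*$.
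\end{proof}

The second item below is a form of \cite[Thm.~4]{V2}.

\begin{corollary}\label{cor:R}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be productive. If there is a Woodin cardinal, or if $\NS$ is precipitous, then $\Rf_\Gamma$ holds.
\item If there are class many Woodin cardinals, every existential $\sigma_\UB$-sentence true in a generic extension is true in $V$.
\end{enumerate}
\end{corollary}
\begin{proof}
Given a Woodin cardinal, there is a semiproper forcing which makes $\NS$ saturated, hence precipitous \cite[Chapter~XVI]{She}. Precipitousness of $\NS$ is preserved by ccc forcing \cite{Kak}, so we can then force $\MA$. These forcings preserve stationary subsets of $\omega_1$, and therefore they preserve existential formulae. Now (1) follows from Lemma~\ref{lem:down}.

For (2), force in the same way over the given extension. Lemma~\ref{lem:down} gives a suitable precondition in $V$, and Lemma~\ref{lem:proj} shows that the sentence is true.
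\end{proof}

\begin{lemma}\label{lem:capture}
Let $A$ and $g$ witness $(*)_\Gamma$. For all $\vec x\in\Htwo$, all $\vec B$ from $\Gamma$ and every real $r$, there is a $\vec B$-iterable $q\in g$ such that $r\in M_q$ and $\vec x$ is in the range of $j_q$. Consequently $\Rf_\Gamma$ holds.
\end{lemma}
\begin{proof}
Code $\vec x$ by a subset of $\omega_1$. By clause (c), $\vec x\in M_p^*$ for some $p\in g$. So for some $\alpha<\omega_1$, $\vec x$ is the image of a tuple $\vec b$ in the $\alpha$-th model of the iteration giving $j_p$. By \eqref{eq:dense} and clause (b), there is a $\vec B$-iterable $q<p$ in $g$ with $r\in M_q$ and $\alpha<\omega_1^{M_q}$.

Let $\J\in M_q$ witness $q<p$, and let $i$ be its map from stage $\alpha$ to the last model. By Lemma~\ref{lem:transfer}(2) and Fact~\ref{fac:it}(2), $j_q(\J)$ is the iteration giving $j_p$. Thus $\vec b$ lies in the $\alpha$-th model of $\J$, it is fixed by $j_q$, and $j_q(i(\vec b))=j_q(i)(\vec b)=\vec x$.

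To obtain $\Rf_\Gamma$, let $\vec x$ be witnesses for $\chi(r)$. By Lemma~\ref{lem:transfer}(1), their preimages under $j_q$ witness $\chi(r)$ in $(M_q,I_q)$.
\end{proof}

\begin{remark}\label{rmk:star}
Woodin's axiom $(*)$ says that $\AD$ holds in $\LR$ and that $\pow{\omega_1}\subseteq\LR[g]$ for some $\LR$-generic $g\subseteq\Pmax$. Let $\Gamma$ be the family of relations in $\LR$, and assume $\AD^{\LR}$. The basic analysis of $\Pmax$ (\cite[Chapter~4]{Woo}, \cite{Lar}) shows that for every $\LR$-generic $g$, the extension $\LR[g]$ is a model of $\ZFC$ with no new reals, in which (a), (b), (c) hold for $g$ and $A=\bigcup_{p\in g}a_p$. So $(*)$ implies $(*)_\Gamma$.

Conversely, a filter $g$ witnessing $(*)_\Gamma$ is $\LR$-generic. For $p\in g$, the iteration giving $j_p$ is the limit of the iterations witnessing $q<p$ for $q\in g$, so it belongs to $\LR[g]$. Hence $\pow{\omega_1}\subseteq\LR[g]$.
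\end{remark}

\section{Model companionship versus $(*)$ for the theory of $H_{\aleph_2}$}\label{sec:comp}

The plan is to attach to each existential formula $\phi$ an existential formula $\psi_\phi$ which certifies its failure. The model companion says that every failure has a certificate, and $(*)_\Gamma$ says that this is so in $\Htwo$. We first state the two results we need and derive the main theorems from them.

\begin{theorem}\label{thm:key}
Let $\Gamma$ be $\Hone$-closed and assume $\Rf_\Gamma$. For each existential $\sigma_\Gamma$-formula $\phi(\vec x)$ there is an existential $\sigma_\Gamma$-formula $\psi_\phi(\vec x)$ such that in $\Htwo$:
\begin{enumerate}[(i)]
\item no tuple satisfies $\phi\wedge\psi_\phi$;
\item if an existential $\sigma_\Gamma$-formula $\chi(\vec x)$ is satisfiable, so is $\chi\wedge(\phi\vee\psi_\phi)$;
\item if $(*)_\Gamma$ holds, every tuple satisfies $\phi\vee\psi_\phi$.
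\end{enumerate}
The formula $\psi_\phi$ uses a single predicate from $\Gamma$. Both $\psi_\phi$ and a definition of this predicate over $(\Hone,\in,\vec B)$, where $\vec B$ are the predicates of $\phi$, are computable from $\phi$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Let $\Gamma$ be $\Hone$-closed and assume $\Rf_\Gamma$. If the $\sigma_\Gamma$-theory of $\Htwo$ is model complete, then $(*)_\Gamma$ holds.
\end{theorem}

\subsection{Proofs of Theorems~\ref{Thm:main}, \ref{Thm:zfc} and~\ref{Thm:formal}}

\begin{lemma}\label{lem:mt}
Let $S$ be a complete theory, and let $\phi\mapsto\psi_\phi$ be an assignment of existential formulae to existential formulae such that (i) and (ii) hold in the models of $S$. Let $\Delta$ be the set of sentences $\forall\vec x\,(\phi\vee\psi_\phi)$. Then $S^*=S_\forall+\Delta$ is the model companion of $S$. It is complete and $S^*_{\forall\vee\exists}=S_{\forall\vee\exists}$.
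\end{lemma}
\begin{proof}
By (i), $S^*$ proves $\neg\phi\leftrightarrow\psi_\phi$, so it is model complete.

Let $\mathcal A$ be an existentially closed model of $S_\forall$, and let $\vec a\in\mathcal A$. Each finite part $\chi_0(\vec a,\vec b)$ of the diagram of $\mathcal A$ is realized in a model of $S$. By (ii) applied to $\exists\vec y\,\chi_0(\vec x,\vec y)$, it is consistent with $S+(\phi\vee\psi_\phi)(\vec a)$. By compactness $(\phi\vee\psi_\phi)(\vec a)$ holds in an extension of $\mathcal A$ satisfying $S$, hence in $\mathcal A$. Thus $\mathcal A\models S^*$. Every model of $S_\forall$ embeds in an existentially closed one, so $S^*_\forall=S_\forall$.

Since $S$ is complete, any two models of $S^*$ embed in a common model of $S$, hence in a common model of $S^*$. These embeddings are elementary, so $S^*$ is complete. Two complete theories with the same universal consequences agree on Boolean combinations of universal sentences.
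\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:zfc}]
Item (1) follows from Theorem~\ref{thm:key}(i),(ii) and Lemmas~\ref{lem:mt} and~\ref{lem:levy}.

If $(*)_\Gamma$ holds, so does $\Rf_\Gamma$ by Lemma~\ref{lem:capture}. By Theorem~\ref{thm:key}(i),(iii), $\neg\phi$ is then equivalent to $\psi_\phi$ in $\Htwo$. So the theory of $\Htwo$ is model complete, and Lemma~\ref{lem:levy} applies. The converse is Theorem~\ref{thm:converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Fact~\ref{fac:ub}, $\Gamma$ is productive, so $\Rf_\Gamma$ holds by Corollary~\ref{cor:R}. Now apply Theorem~\ref{Thm:zfc} and Lemma~\ref{lem:levy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:formal}]
The theory $T_0$ proves $\Rf_\Gamma$ for $\Gamma$ the family of relations in $\LR$. By the last assertion of Theorem~\ref{thm:key}, if $\phi$ is a $\sigma_{\LR}$-formula then so is $\psi_\phi$, and $\phi\mapsto\psi_\phi$ is recursive. By Lemma~\ref{lem:levy}, $T_0$ proves each instance of (i) and (ii) for $V$. Let $\Delta$ be as in Lemma~\ref{lem:mt}. Then every complete $S\supseteq T$ has the complete model companion $S^*=S_\forall+\Delta$.

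Each $S^*$ extends $T^*$. Conversely, a model of $T^*$ embeds in a model of $T$, with theory $S$ say, and so it satisfies $S^*$. Hence the models of $T^*$ are exactly the models of the theories $S^*$, and $T^*_{\forall\vee\exists}=T_{\forall\vee\exists}$. Since $T^*$ proves $\neg\phi\leftrightarrow\psi_\phi$, it is the model companion of $T$. Moreover (A) holds if and only if $S^*\vdash\psi$ for all complete $S\supseteq T$. Fix such an $S$ and a countable model $\mathcal V$ of it.

\begin{description}
\item[(A)$\Leftrightarrow$(B)] If $S^*\vdash\psi$, any model of $S^*$ satisfies $S_{\forall\vee\exists}+\psi$. Conversely, let $\mathcal N\models S_{\forall\vee\exists}+\psi$ and $\mathcal M\models S^*$. They satisfy the same existential sentences, so $\mathcal M$ embeds in an elementary extension of $\mathcal N$. As $\mathcal M$ is existentially closed there, $\mathcal M\models\psi$.

\item[(A)$\Leftrightarrow$(C)] Let $W$ be any $\Pmax$-extension of the $\LR$ of $\mathcal V$. It satisfies $\ZFC+(*)$ and has the same $\LR$ as $\mathcal V$. By Remark~\ref{rmk:star}, Lemma~\ref{lem:capture} and Theorem~\ref{thm:key}(iii), $W\models\Rf_\Gamma$ and $\Htwo^W\models\Delta$. By Lemma~\ref{lem:proj}, an existential sentence is equivalent in $W$ and in $\mathcal V$ to one and the same statement about $\LR$. So $\Htwo^W\models S^*$. As $S^*$ is complete, $S^*\vdash\psi$ if and only if $\Htwo^W\models\psi$.

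\item[(D)$\Rightarrow$(B)] By Lemma~\ref{lem:proj} and the invariance of the theory of $\LR$, the $\Htwo$ of every generic extension of $\mathcal V$ satisfies $S_{\forall\vee\exists}$.

\item[(A)$\Rightarrow$(D)] Use the supercompact cardinal to force $\mathsf{MM}^{++}$ over $\mathcal V$ \cite{FMS}. The extension satisfies $(*)$ by \cite{AS21}. Its $\Htwo$ satisfies $\Delta$ by Theorem~\ref{thm:key}(iii), and $S_\forall$ by the previous item. Hence it satisfies $\psi$.\qedhere
\end{description}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

Let $\vec B$ be the predicates from $\Gamma$ occurring in $\phi$.

\begin{definition}
$F_\phi$ is the set of triples $(M,I,\vec a)$ such that $(M,I)$ is a precondition, $\vec a\in M$, and no correct iteration of $(M,I)$ has an embedding $j$ with $\Htwo\models\phi(j(\vec a))$. We write $\bar F_\phi$ for the set of reals coding an element of $F_\phi$.
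\end{definition}

Let $\hat\phi(v)$ be the existential formula which says:
\begin{quote}
$v$ codes a triple $(M,I,\vec a)$, and there is $\J$ such that $\Cor(M,I,\J)$ holds and the embedding $j$ of $\J$ satisfies $\phi(j(\vec a))$.
\end{quote}
Its predicates from $\Gamma$ are $\vec B$. Among the codes of triples $(M,I,\vec a)$ with $(M,I)$ a precondition and $\vec a\in M$, those in $\bar F_\phi$ are the ones which fail $\hat\phi$ in $\Htwo$. By Lemma~\ref{lem:proj}, $\bar F_\phi$ is definable over $(\Hone,\in,\vec B)$ by a formula computable from $\phi$. Hence $\bar F_\phi\in\Gamma$.

Let $\psi_\phi(\vec x)$ be the existential formula which says:
\begin{quote}
there are $r\in\bar F_\phi$, coding a triple $(M,I,\vec a)$, and $\J$ such that $\Cor(M,I,\J)$ holds and the embedding of $\J$ sends $\vec a$ to $\vec x$.
\end{quote}

\begin{proof}[Proof of (i)]
This is immediate from the definition of $F_\phi$.
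\end{proof}

\begin{proof}[Proof of (ii)]
Let $\vec C$ be the predicates from $\Gamma$ occurring in $\chi$. By $\Rf_\Gamma$ there are a $\vec C$-iterable precondition $(M,I)$ and $\vec a\in M$ with $(M,I)\models\chi(\vec a)$. By Lemma~\ref{lem:transfer}(1), $\chi(j(\vec a))$ holds in $\Htwo$ for the embedding $j$ of every correct iteration. If $(M,I,\vec a)\notin F_\phi$, one such $j$ gives $\phi(j(\vec a))$. Otherwise every such $j$ gives $\psi_\phi(j(\vec a))$, and there is at least one by Fact~\ref{fac:it}(1).
\end{proof}

\begin{proof}[Proof of (iii)]
Let $A$ and $g$ witness $(*)_\Gamma$, and let $\vec x\in\Htwo$. By Lemma~\ref{lem:capture} there are $p\in g$ and $\vec a\in M_p$ with $j_p(\vec a)=\vec x$. Let $D$ consist of the conditions incompatible with $p$, together with the conditions $q<p$ satisfying one of the following:
\begin{enumerate}
\item[($\alpha$)] $(M_q,I_q)$ is $\vec B$-iterable and satisfies $\phi(j_{pq}(\vec a))$;
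\item[($\beta$)] $(M_q,I_q,j_{pq}(\vec a))\in F_\phi$.
\end{enumerate}
The set $D$ is $\Gamma$-definable.

To see that it is dense, let $q<p$ fail ($\beta$), and let $r$ code $(M_q,I_q,j_{pq}(\vec a))$. Then $\hat\phi(r)$ holds in $\Htwo$. By $\Rf_\Gamma$ it holds in some $\vec B$-iterable precondition $(N,J)$. So there is a $J$-correct iteration of $(M_q,I_q)$ whose embedding $i$ satisfies $(N,J)\models\phi(i(j_{pq}(\vec a)))$. Then $s=(N,J,i(a_q))$ is a condition below $q$ with $j_{ps}=i\circ j_{pq}$, and so $s$ satisfies ($\alpha$).

Take $q\in g\cap D$. Then $q<p$ and $j_q(j_{pq}(\vec a))=\vec x$. In case ($\alpha$), $\phi(\vec x)$ holds by Lemma~\ref{lem:transfer}(1). In case ($\beta$), the iteration giving $j_q$ witnesses $\psi_\phi(\vec x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Clause (a) of Definition~\ref{def:star}, and hence \eqref{eq:dense}, follows from $\Rf_\Gamma$. Call $A\subseteq\omega_1$ \emph{good} if every ordinal of $L_{\omega_1}[A]$ is countable in $L_{\omega_1}[A]$. This is an existential property, and good sets exist. Fix a good $A$. We show that $A$ and $g=g_A$ witness $(*)_\Gamma$.

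\begin{claim}
For every $\Gamma$-definable dense $D\subseteq\Pmax$ and every $X\subseteq\omega_1$, there is $q\in D\cap g_A$ with $X\in M_q^*$.
\end{claim}
\begin{proof}
As $\Gamma$ is $\Hone$-closed, there are $E\in\Gamma$ and a real $r$ such that $E(r,s)$ holds exactly when $s$ codes a member of $D$. Let $\theta(v,y,z)$ be the existential formula which says:
\begin{quote}
there are $s$ with $E(v,s)$, coding a triple $(M,I,a)$, and $\J$ with $\Cor(M,I,\J)$, such that $\J$ sends $a$ to $y$ and its last model contains $z$.
\end{quote}
We must prove $\theta(r,A,X)$. By model completeness, $\neg\theta$ is equivalent in $\Htwo$ to an existential formula $\chi$. Let $\vec C$ be its predicates from $\Gamma$.

Suppose $\chi(r,A,X)$ holds. By $\Rf_\Gamma$ there are a $\vec C$-iterable precondition $(M,I)$ containing $r$, and $a,x\in M$, such that $(M,I)$ satisfies $\chi(r,a,x)$ and ``$a$ is good''. Then $p=(M,I,a)$ is a condition. Choose $q<p$ in $D$, and let $k$ be the embedding of a correct iteration of $(M_q,I_q)$. Put
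\[
A'=k(a_q)=k(j_{pq}(a)),\qquad X'=k(j_{pq}(x)).
\]
This iteration witnesses $\theta(r,A',X')$. On the other hand $k\circ j_{pq}$ is the embedding of a correct iteration of $(M,I)$, so $\chi(r,A',X')$ holds by Lemma~\ref{lem:transfer}. This contradicts the choice of $\chi$.
\end{proof}

The Claim gives clauses (b) and (c). It remains to show that $g_A$ is a filter. We saw after Lemma~\ref{lem:transfer} that it is upward closed.

Let $p_0,p_1\in g_A$, and let $X\subseteq\omega_1$ code the iterations giving $j_{p_0}$ and $j_{p_1}$. By \eqref{eq:dense}, the conditions $q$ with $p_0,p_1\in\Hone^{M_q}$ form a dense set. By the Claim there is such a $q$ in $g_A$ with $X\in M_q^*$. Both iterations then belong to $M_q^*$. Moreover $j_q(a_q)=A$, $j_q(I_q)=\NS\cap M_q^*$, and $j_q$ fixes $p_0$ and $p_1$.

So for $l=0,1$, the model $M_q^*$ has an iteration of $p_l$ of length $\omega_1$ which sends $a_{p_l}$ to $j_q(a_q)$, and whose last ideal is the trace of $j_q(I_q)$ on its last model. By the elementarity of $j_q$, we get $q<p_0$ and $q<p_1$. \qed

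\section{Limits of model companionship for the theory of $H_{\aleph_2}$}\label{sec:neg}

\subsection{Proof of Theorem~\ref{Thm:neg}}

Suppose $T^*$ is a model companion of $T$. Let $\phi(x)$ be the formula
\[
\exists y\,(y\in x\wedge\NS(y)).
\]
By Robinson's test, $T^*\vdash\neg\phi\leftrightarrow\psi$ for some formula $\psi(x)=\exists\vec y\,\psi_0(x,\vec y)$ with $\psi_0$ quantifier free. Since $T_\forall=T^*_\forall$,
\begin{equation}\label{eq:incomp}
T\vdash\neg\exists x\,(\phi(x)\wedge\psi(x)).
\end{equation}

Let $n\geq1$ bound the number of occurrences of $\NS$ in $\psi_0$. Let $\pi(x,s_0,\dots,s_n)$ be the quantifier free formula which says that $x=\{s_0,\dots,s_n\}$ and that the $s_i$ are pairwise disjoint subsets of $\omega_1$, none of them in $\NS$. The universal closure of $\pi\to\neg\phi$ is in $T_\forall$, so $T^*\vdash\pi\to\psi$.

Any model of $T$ has a solution of $\pi$. Embed such a model in a model of $T^*$, and the latter in a model $\mathcal V$ of $T$. Then $\mathcal V$ contains $x,s_0,\dots,s_n,\vec y$ satisfying $\pi(x,s_0,\dots,s_n)\wedge\psi_0(x,\vec y)$. We argue in $\mathcal V$.

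Let $Y_1,\dots,Y_m$, with $m\leq n$, be the stationary subsets of $\omega_1$ to which $\NS$ is applied in $\psi_0(x,\vec y)$. As the $s_i$ are disjoint, for each $l$ there is at most one $i$ such that $Y_l\setminus s_i$ is nonstationary. There are $n+1$ indices, so we can fix $i$ such that all the sets $Y_l\setminus s_i$ are stationary. The set $\omega_1\setminus s_i$ is stationary too, since $n\geq1$.

Force a club through $\omega_1\setminus s_i$ with closed bounded conditions \cite{BHK}. This adds no reals, and it preserves $\omega_1$ and the stationary subsets of $\omega_1\setminus s_i$. Every atomic subformula of $\psi_0(x,\vec y)$ keeps its truth value:
\begin{itemize}
\item bounded $\in$-formulae are absolute;
\item the predicates in $\Gamma$ are unchanged;
\item nonstationary sets remain nonstationary, and the $Y_l$ remain stationary.
\end{itemize}
So $\psi(x)$ holds in the extension. So does $\phi(x)$, because $s_i$ has become nonstationary. By Corollary~\ref{cor:R}(2), the existential sentence $\exists x\,(\phi\wedge\psi)$ holds in $\mathcal V$. This contradicts \eqref{eq:incomp}.

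The last assertion of the theorem follows by Lemma~\ref{lem:levy}. \qed

\subsection{Proof of Theorem~\ref{Thm:class}}

One direction is Theorem~\ref{Thm:main}. For the other, let $T$ be the $\sigma_\Gamma$-theory of $\Htwo$, and suppose it has a model companion $T^*$. Call a relation on the reals \emph{existential} if it is the trace on the reals of a relation defined in $\Htwo$ by an existential $\sigma_\Gamma$-formula.

We first show that these relations are closed under complements. Given an existential $\phi(\vec v)$, take an existential $\psi$ with $T^*\vdash\neg\phi\leftrightarrow\psi$. As $T_\forall=T^*_\forall$, no tuple satisfies both formulae in $\Htwo$. For a tuple $\vec r$ of reals, $C=\{\vec r\}$ belongs to $\Gamma$. Embed $\Htwo$ in a model of $T^*$, and the latter in a model of $T$. This shows that
\[
\exists\vec v\,[C(\vec v)\wedge(\phi(\vec v)\vee\psi(\vec v))]
\]
holds in a model of $T$, hence in $\Htwo$. So $\psi$ defines the complement of $\phi$ on the reals.

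The existential relations are also closed under finite intersections and projections, and they include all singletons. Therefore every $\Gamma$-definable relation on the reals is existential.

Now let $P$ be a $\Gamma$-definable relation on the reals. We show that $P\in\Gamma$. By diagonalization there is a set of reals $Q$ which is definable over $(\Hone,\in,P)$, but is not $\Sigma_2$-definable with parameters over this structure. The set $Q$ is $\Gamma$-definable, hence existential. Since $\Rf_\UB$ holds, Lemma~\ref{lem:proj} shows that $Q$ is $\Sigma_2$-definable over $(\Hone,\in,\vec C)$ for some $\vec C$ from $\Gamma$.

If each member of $\vec C$ were a continuous preimage of the complement of $P$, then $Q$ would be $\Sigma_2$-definable with parameters over $(\Hone,\in,P)$. So some member $C$ of $\vec C$ is not such a preimage. By Fact~\ref{fac:ub} the relevant Wadge game is determined, and Wadge's lemma shows that $P$ is a continuous preimage of $C$. Hence $P\in\Gamma$. \qed

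\subsection{The role of $\Rf_\Gamma$}

\begin{remark}\label{rmk:L}
In $\ZFC$, model completeness alone does not imply $(*)_\Gamma$. Work in a ccc extension of $L$ satisfying $\MA$, and let $\Gamma$ be the family of projective relations. There are no preconditions, since their existence implies that $0^\#$ exists. So $(*)_\Gamma$ fails.

Let $\langle d_\alpha:\alpha<\omega_1\rangle$ be the canonical almost disjoint sequence of subsets of $\omega$ in $L$. It is definable over $\Hone$, and it is $\Sigma_1$-definable from $\omega_1$. By $\MA$, each subset of $\omega_1$ has the form $\{\alpha:r\cap d_\alpha\text{ is infinite}\}$ for some $r\subseteq\omega$. In this way reals code all elements of $\Htwo$, and the coding relation is existential.

Quantifiers over $\Htwo$ now translate into quantifiers over the reals. So for every formula $\varphi$, the set $P_\varphi$ of codes of tuples satisfying $\varphi$ in $\Htwo$ is projective. Then $\varphi(\vec x)$ is equivalent to the existential formula ``some $r\in P_\varphi$ codes $\vec x$''. Thus the $\sigma_\Gamma$-theory of $\Htwo$ is model complete.
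\end{remark}

Determinacy fails in this example. We have not been able to decide whether determinacy alone can replace $\Rf_\Gamma$ in Theorem~\ref{Thm:zfc}.

\begin{question}
Assume $\AD$ holds in $\LR$, and let $\Gamma$ be the family of relations on the reals in $\LR$. If the $\sigma_\Gamma$-theory of $\Htwo$ is model complete, must $\Rf_\Gamma$, and therefore $(*)$, hold?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS14} D.~Asper\'o and R.~Schindler, \emph{Bounded Martin's Maximum with an asterisk}, Notre Dame J. Form. Log. \textbf{55} (2014), 333--348.

\bibitem{AS21} D.~Asper\'o and R.~Schindler, \emph{Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$}, Ann. of Math. (2) \textbf{193} (2021), 793--835.

\bibitem{BHK} J.~E. Baumgartner, L.~A. Harrington and E.~M. Kleinberg, \emph{Adding a closed unbounded set}, J. Symbolic Logic \textbf{41} (1976), 481--482.

\bibitem{CK} C.~C. Chang and H.~J. Keisler, \emph{Model theory}, third edition, North-Holland, 1990.

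\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

\bibitem{HLSW} S.~Hoffelner, P.~Larson, R.~Schindler and L.~Wu, \emph{Forcing axioms and the definability of the nonstationary ideal on $\omega_1$}, arXiv:2208.05288.

\bibitem{Kak} Y.~Kakuda, \emph{On a condition for Cohen extensions which preserve precipitous ideals}, J. Symbolic Logic \textbf{46} (1981), 296--300.

\bibitem{Tow} P.~B. Larson, \emph{The stationary tower}, University Lecture Series 32, American Mathematical Society, 2004.

\bibitem{Lar} P.~B. Larson, \emph{Forcing over models of determinacy}, in: Handbook of set theory, Springer, 2010, 2121--2177.

\bibitem{LSS} P.~L\"ucke, R.~Schindler and P.~Schlicht, \emph{$\Sigma_1(\kappa)$-definable subsets of $\mathrm{H}(\kappa^+)$}, arXiv:1710.09766.

\bibitem{Pov} A.~Poveda, \emph{The failure of the Ultimate-$L$ conjecture}, arXiv:2612.36019.

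\bibitem{She} S.~Shelah, \emph{Proper and improper forcing}, second edition, Springer, 1998.

\bibitem{V1} M.~Viale, \emph{Tameness for set theory I}, arXiv:2003.07114.

\bibitem{V2} M.~Viale, \emph{Tameness for set theory II}, arXiv:2003.07120.

\bibitem{V3} M.~Viale, \emph{The model-companionship spectrum of set theory, generic absoluteness, and the Continuum problem}, arXiv:2101.07573.

\bibitem{V4} M.~Viale, \emph{Absolute model companionship, forcibility, and the continuum problem}, arXiv:2109.02285.

\bibitem{V5} M.~Viale, \emph{Strong forcing axioms and the continuum problem}, S\'eminaire Bourbaki, expos\'e 1207 (2023), arXiv:2305.07784.

\bibitem{Woo} W.~H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, second edition, De Gruyter, 2010.

\end{thebibliography}

\end{document}
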